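\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollario}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{oss}[lm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}

\title{Bending does not always bind the $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P30, 35J92, 49R05, 81Q37}
\keywords{Nonlinear eigenvalue problems, $p-$Laplacian, waveguides, essential spectrum, Hardy inequality.}

\begin{document}

\begin{abstract}
For the Dirichlet-Laplacian, any bend in an untwisted tube pushes the bottom of the spectrum below the first eigenvalue of the cross-section. Baldelli and Krej\v{c}i\v{r}\'ik extended this to the $p-$Laplacian for symmetric cross-sections, leaving the general case open. We show that the general statement is false for every $p\not=2$ and in every dimension $N\ge 3$, even for smooth cross-sections diffeomorphic to a ball. The cross-sections for which it is true are characterized by the vanishing of an explicit vector. For all the others, bending in a suitable direction produces a Hardy inequality instead of a bound state. For weak bends, we give a necessary and sufficient condition for binding.
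\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{A classic: bending binds}
Let $N\ge 2$. By a {\it cross-section} we mean a non-empty bounded connected open set $\omega\subseteq\R^{N-1}$, and we put $\mathfrak{r}=\sup_{t\in\omega}|t|$. A bounded continuous function $\kappa:\R\to\R^{N-1}$ determines, up to rigid motions, a curve $\Gamma:\R\to\R^N$ and an orthonormal frame along it through
\[
\Gamma'=\mathbf{T},\qquad \mathbf{T}'=\sum_{j=1}^{N-1}\kappa_j\,\mathbf{N}_j,\qquad \mathbf{N}_j'=-\kappa_j\,\mathbf{T}.
\]
The curvature of $\Gamma$ is $|\kappa|$, and the frame does not rotate around the tangent. The {\it untwisted tube} with curvature $\kappa$ is
\[
\Omega_\kappa=\mathcal{L}(\R\times\omega),\qquad \text{where}\quad \mathcal{L}(s,t)=\Gamma(s)+\sum_{j=1}^{N-1}t_j\,\mathbf{N}_j(s).
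\]
We call $\kappa$ {\it admissible} if $\mathfrak{r}\,\|\kappa\|_{L^\infty}<1$ and $\mathcal{L}$ is injective on $\R\times\omega$. For $1<p<\infty$ and an open set $E$, we write
\[
\lambda_p(E)=\inf_{\varphi\in C^\infty_0(E)}\left\{\int_E|\nabla\varphi|^p\,dx\, :\, \int_E|\varphi|^p\,dx=1\right\}.
\]
The straight tube has $\lambda_p(\Omega_0)=\lambda_p(\omega)$. The basic theorem on quantum waveguides says that, {\it whatever the cross-section},
\begin{equation}
\label{linear}
\lambda_2(\Omega_\kappa)<\lambda_2(\omega),\qquad \text{for every admissible}\ \kappa\not\equiv0.
\end{equation}
If $\kappa$ vanishes at infinity, the essential spectrum of the Dirichlet-Laplacian still starts at $\lambda_2(\omega)$, so \eqref{linear} yields a bound state. This was discovered by Exner and \v{S}eba \cite{ES}. The variational proof is due to Goldstone and Jaffe \cite{GJ} (see also \cite{DE}), and arbitrary cross-sections in any dimension are treated in \cite{CDFK}. Twisting the tube has the opposite effect and produces a Hardy inequality, see \cite{EKK}. A recent account of the subject is given in \cite{Kr}.

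\subsection{Goal of the paper}
The same questions make sense for the $p-$Laplacian on an open set $\Omega$. A number $\lambda$ is an {\it eigenvalue} if the equation $-\Delta_pu=\lambda\,|u|^{p-2}\,u$ has a weak solution $u\in W^{1,p}_0(\Omega)\setminus\{0\}$. Following Brasco, Briani and Franzina \cite{BBF}, we say that $\lambda$ belongs to the {\it essential spectrum} $\mathfrak{S}_{{\rm ess},p}(\Omega)$ if there are functions $u_n\in W^{1,p}_0(\Omega)$ with unit $L^p$ norm, tending to $0$ in $L^p$ on bounded sets, such that
\[
\int_\Omega|\nabla u_n|^p\,dx\to\lambda\qquad\text{and}\qquad \Delta_pu_n+\lambda\,|u_n|^{p-2}\,u_n\to0\quad \text{in}\ W^{-1,p'}(\Omega).
\]
With $\mathcal{E}_p(\Omega)=\sup_{R>0}\lambda_p(\Omega\setminus\overline{B_R})$, two facts from the linear theory remain true:
\begin{itemize}
\item[(P1)] if $\mathcal{E}_p(\Omega)<+\infty$, then $\mathcal{E}_p(\Omega)=\min\mathfrak{S}_{{\rm ess},p}(\Omega)$, by the nonlinear Persson Theorem of \cite{BBF};
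\vskip.2cm
\item[(P2)] if $\lambda_p(\Omega)<\mathcal{E}_p(\Omega)$, then $\lambda_p(\Omega)$ is an eigenvalue, by \cite[Main Theorem]{BBP}.
\end{itemize}
The study of $\lambda_p$ and $\mathcal{E}_p$ on curved tubes was started by Baldelli and Krej\v{c}i\v{r}\'ik \cite{BK}. They proved a Hardy inequality for twisted unbent tubes. They also extended \eqref{linear} to every $p$, under a symmetry assumption on $\omega$ which is satisfied by balls centered at the origin. They left open the following question, on which we know of no later progress:
\begin{center}
{\it does \eqref{linear} hold for the $p-$Laplacian with an arbitrary cross-section?}
\end{center}
We answer it for all $p$ and $N$, and we identify what replaces \eqref{linear} when it fails.

\subsection{Main results}
Since $\omega$ is connected, $\lambda_p(\omega)$ is a simple eigenvalue (see \cite{Lin}). We denote by $\phi$ the positive eigenfunction with $\|\phi\|_{L^p(\omega)}=1$.
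\begin{defi}
The {\it bias} of the cross-section $\omega$ is the vector
\[
\bb=\bb_p(\omega)=\int_\omega\phi\,|\nabla\phi|^{p-2}\,\nabla\phi\,dt\in\R^{N-1}.
\]
For an admissible $\kappa$, we say that $\Omega_\kappa$ is:
\begin{itemize}
\item {\it binding}, if $\lambda_p(\Omega_\kappa)<\lambda_p(\omega)$;
\vskip.2cm
\item {\it repulsive}, if there is $c>0$ such that for every $u\in W^{1,p}_0(\Omega_\kappa)$
\begin{equation}
\label{hardy}
\int_{\Omega_\kappa}|\nabla u|^p\,dx-\lambda_p(\omega)\int_{\Omega_\kappa}|u|^p\,dx\ge c\int_{\Omega_\kappa}\frac{|u|^p}{(1+|s|)^{\max\{2,p\}}}\,dx,
\end{equation}
where $s$ is the longitudinal coordinate of the point $x=\mathcal{L}(s,t)$.
\end{itemize}
\end{defi}
\begin{oss}
\label{oss:b}
Testing the equation for $\phi$ with $t_j\,\phi$ gives
\begin{equation}
\label{bary}
\bb=\int_\omega t\,\big(\lambda_p(\omega)\,\phi^p-|\nabla\phi|^p\big)\,dt.
\end{equation}
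Thus $\bb/\lambda_p(\omega)$ joins the barycenter of the energy of $\phi$ to the barycenter of its mass. For $p=2$ we have $2\,\bb=\int_\omega\nabla\phi^2\,dt=0$. For general $p$, the bias is fixed by the linear part of every isometry preserving $\omega$. Hence it vanishes for regular polygons and for centrally symmetric sets. In particular, it vanishes when $N=2$.
\end{oss}

\begin{main}
Let $1<p<\infty$, let $N\ge2$ and let $\omega\subseteq\R^{N-1}$ be a cross-section with bias $\bb$.
\begin{enumerate}
\item[(i)] If $\bb=0$, then $\Omega_\kappa$ is binding for every admissible $\kappa\not\equiv0$.
\vskip.2cm
\item[(ii)] If $\bb\not=0$, then for every $0<\delta\le1$ there exists $\kappa_*=\kappa_*(p,\omega,\delta)>0$ such that $\Omega_\kappa$ is repulsive for every admissible $\kappa\not\equiv0$ with
\[
|\kappa|\le\kappa_*\qquad\text{and}\qquad\langle\bb,\kappa\rangle\ge\delta\,|\bb|\,|\kappa|,\qquad\text{on}\ \R.
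\]
\item[(iii)] Let $\kappa\not\equiv0$ be continuous with compact support. For all sufficiently small $\e>0$, the function $\e\,\kappa$ is admissible and
\[
\Omega_{\e\kappa}\ \text{is binding if}\ \int_\R\langle\bb,\kappa\rangle\,ds\le0,\qquad \Omega_{\e\kappa}\ \text{is repulsive if}\ \int_\R\langle\bb,\kappa\rangle\,ds>0.
\]
\end{enumerate}
Moreover, the second case does occur:
\begin{enumerate}
\item[(iv)] for every $p\not=2$ and every $N\ge3$, there is a cross-section $\omega\subseteq\R^{N-1}$ with $C^\infty$ boundary, diffeomorphic to a ball, such that $\bb_p(\omega)\not=0$.
\end{enumerate}
\end{main}
Parts (i)--(iii) are proved in Section \ref{sec:3}. Part (iv), which is the core of the paper, is proved in Section \ref{sec:4}. In spectral terms, we obtain the following.

\begin{corollario}
Let $1<p<\infty$ and let $N\ge2$. If $\kappa$ is admissible and vanishes at infinity, then $\min\mathfrak{S}_{{\rm ess},p}(\Omega_\kappa)=\lambda_p(\omega)$. Moreover:
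\begin{itemize}
\item if $p=2$ or $N=2$, every such $\kappa\not\equiv0$ creates an eigenvalue below the essential spectrum;
\vskip.2cm
\item if $p\not=2$ and $N\ge3$, there are a smooth cross-section and $\kappa\in C^\infty_0(\R;\R^{N-1})\setminus\{0\}$ such that $\Omega_\kappa$ has no eigenvalue in $(-\infty,\lambda_p(\omega)]$, while $\Omega_{-\kappa}$ has an eigenvalue below the essential spectrum.
\end{itemize}
\end{corollario}
\begin{proof}
By Lemma \ref{lm:threshold} below, $\mathcal{E}_p(\Omega_\kappa)=\lambda_p(\omega)$, so the first claim follows from (P1). By (P2), a binding tube has an eigenvalue below this level. By \eqref{hardy}, a repulsive tube has no eigenvalue at or below it. The first item now follows from (i) and Remark \ref{oss:b}. For the second, we take $\omega$ as in (iv) and apply (iii) to $\pm\zeta\,\bb$, where $\zeta\in C^\infty_0(\R)$ is non-negative and non-trivial.
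\end{proof}

\subsection{Some comments on the proof}
The bias is the first-order response of $\lambda_p(\omega)$ to curvature. Once it has been singled out, part (i) follows from the test function argument of \cite{GJ, BK}. Parts (ii) and (iii) start from a slicing of the tube, as in \cite{EFK}. For the Laplacian, the direction of a bend is known to matter if one changes the boundary conditions: see \cite{DK} for Dirichlet--Neumann strips and \cite{BMT} for thin Robin tubes, where a vector plays a role similar to that of $\bb$. Here the boundary condition is the Dirichlet one, and the effect is due to the nonlinearity alone.
\par
The real difficulty is to show that $\bb$ can be non-zero, since the cross-sections with a computable eigenfunction are all symmetric. We use a long thin planar spiral. Informally, each piece of it contributes to $\bb$ a multiple of its own curvature vector. This multiple is the difference between a transversal and a longitudinal effect, which cancel only for $p=2$. However, the curvature vectors average out over a full turn, unless the eigenfunction prefers one side of the spiral.
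\par
To get around this, we use a device resembling the one by which the nonlinear Persson Theorem is proved in \cite{BBF}. There, a slowly varying potential of vanishing strength is added to the energy. It decides where the ground state lives, and the exact equation of the penalized ground state is an approximate equation for the original problem. Both features have analogues here.
\begin{itemize}
\item We modulate the width of the spiral by a relative amount of order $\e^2$. As in the linear theory of thin strips \cite{FS}, this acts as a confining potential, and it draws the eigenfunction to one side.
\vskip.2cm
\item We need a lower bound which is sharp at order $\e^2$, with no Spectral Theorem at our disposal. On each transversal segment we take the ground state of a problem penalized by a second potential $\e^2\,U$. Their equations fit together into an approximate solution of the two-dimensional problem, and we insert this in an inequality of Picone type (see \cite{AH}).
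\end{itemize}
The degenerate operator $\Delta_p$ is never linearized, and this allows us to reach the whole range of $p$. Our examples are not convex, and we do not decide whether convex ones exist for every $p\not=2$.

\subsection{Plan of the paper}
Section \ref{sec:2} contains a perturbation formula and the description of the energy in tubular coordinates. Section \ref{sec:3} shows how the bias decides between binding and repulsion. The spiral is constructed and analyzed in Section \ref{sec:4}. The one-dimensional computations needed there are collected in Appendix \ref{sec:A}.

\section{Preliminaries}
\label{sec:2}
For $F,U\in C^0(\overline\omega)$ with $F>0$, we set
\[
\lambda_p(\omega;F,U)=\min_{\varphi\in W^{1,p}_0(\omega)\setminus\{0\}}\frac{\displaystyle\int_\omega\big(|\nabla\varphi|^p+U\,|\varphi|^p\big)\,F\,dt}{\displaystyle\int_\omega|\varphi|^p\,F\,dt},
\]
and we omit $U$ when it vanishes. A {\it ground state} is a non-negative minimizer with unit norm in $L^p(\omega)$. If $F_j\to1$ and $U_j\to0$ uniformly, the corresponding ground states form a minimizing sequence for $\lambda_p(\omega)$. By Rellich's Theorem, simplicity and uniform convexity, they converge to $\phi$ strongly in $W^{1,p}(\omega)$.

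\begin{lm}
\label{lm:pert}
Let $F_j\to1$, $g_j\to g$ and $U_j\to U$ in $C^0(\overline\omega)$, and let $\tau_j\to0^+$. Then
\[
\lambda_p\big(\omega;F_j\,e^{\tau_jg_j},\tau_j\,U_j\big)=\lambda_p(\omega;F_j)+\tau_j\int_\omega\Big[g\,\big(|\nabla\phi|^p-\lambda_p(\omega)\,\phi^p\big)+U\,\phi^p\Big]\,dt+o(\tau_j).
\]
\end{lm}
\begin{proof}
Call $\mathcal{R}_j$ and $\mathcal{R}^0_j$ the quotients defining the two eigenvalues, and call $\mathcal{I}$ the integral in the statement. If $\varphi_j\to\phi$ in $W^{1,p}_0(\omega)$, expanding the exponential gives
\[
\mathcal{R}_j(\varphi_j)=\mathcal{R}^0_j(\varphi_j)+\tau_j\,\mathcal{I}+o(\tau_j).
\]
Ground states of $\mathcal{R}_j^0$ give the inequality $\le$, and ground states of $\mathcal{R}_j$ give the opposite one.
\end{proof}
For $\xi\in\R^{N-1}$ with $\mathfrak{r}\,|\xi|<1$, we define $\Lambda(\xi)=\lambda_p(\omega;1-\langle\xi,t\rangle)$. By \eqref{bary}, we have
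\begin{equation}
\label{exact}
\int_\omega\big(|\nabla\phi|^p-\lambda_p(\omega)\,\phi^p\big)\,(1-\langle\xi,t\rangle)\,dt=\langle\bb,\xi\rangle.
\end{equation}
We apply Lemma \ref{lm:pert} with $F_j=1$, $U_j=0$ and $\tau_j=|\xi_j|$, along sequences $\xi_j\to0$ for which $\xi_j/|\xi_j|$ converges. This gives
\begin{equation}
\label{Lambda}
\Lambda(\xi)=\lambda_p(\omega)+\langle\bb,\xi\rangle+o(|\xi|),\qquad\text{as}\ \xi\to0.
\end{equation}
The cost of a longitudinal derivative will be measured by
\[
\Theta(a,c)=(a^2+c^2)^\frac p2-a^p,\qquad\text{for}\ a,c\ge0.
\]
The concavity or convexity of $\tau\mapsto\tau^{p/2}$ yields
\begin{equation}
\label{theta}
\begin{aligned}
\frac p2\,c^2\,(a^2+c^2)^\frac{p-2}{2}&\le\Theta(a,c)\le\min\Big\{c^p,\ \frac p2\,c^2\,a^{p-2}\Big\},&&\text{if}\ p\le2,\\
c^p&\le\Theta(a,c)\le\frac p2\,c^2\,(a^2+c^2)^\frac{p-2}{2},&&\text{if}\ p\ge2.
\end{aligned}
\end{equation}
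We set $q=\max\{2,p\}$. By distinguishing the cases $c\le\varsigma\,a$ and $c>\varsigma\,a$, we deduce
\begin{equation}
\label{theta2}
c^p\le\varsigma^p\,a^p+3\,\varsigma^{p-q}\,\Theta(a,c),\qquad\text{for every}\ 0<\varsigma\le1.
\end{equation}
We now straighten the tube. With $f(s,t)=1-\langle\kappa(s),t\rangle$, we have $\partial_s\mathcal{L}=f\,\mathbf{T}$ and $\partial_{t_j}\mathcal{L}=\mathbf{N}_j$. Thus, for an admissible $\kappa$, the map $\mathcal{L}$ identifies $W^{1,p}_0(\Omega_\kappa)$ with $W^{1,p}_0(\R\times\omega)$, and the left-hand side of \eqref{hardy} becomes
\[
\mathcal{Q}[u]=\iint_{\R\times\omega}\left[\left(|\nabla_tu|^2+\frac{|\partial_su|^2}{f^2}\right)^\frac p2-\lambda_p(\omega)\,|u|^p\right]f\,ds\,dt.
\]
For $u\in C^\infty_0(\R\times\omega)$, we introduce the mass and the excess of a slice
\[
\rho(s)=\int_\omega|u|^p\,dt,\qquad \mathsf{e}(s)=\int_\omega\left[\left(|\nabla_tu|^2+\frac{|\partial_su|^2}{f^2}\right)^\frac p2-\Lambda(\kappa(s))\,|u|^p\right]f\,dt.
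\]
The definition of $\Lambda$ gives $\mathsf{e}\ge0$, and we have
\begin{equation}
\label{slices}
\mathcal{Q}[u]=\int_\R\mathsf{e}\,ds+\int_\R\big(\Lambda(\kappa(s))-\lambda_p(\omega)\big)\left(\int_\omega|u|^p\,f\,dt\right)ds.
\end{equation}
\begin{oss}
\label{oss:adm}
If $\|\kappa\|_{L^1}+\mathfrak{r}\,\|\kappa\|_{L^\infty}<1$, then $\kappa$ is admissible. Indeed, let the frame at $s=0$ be the canonical one. Then this sum bounds the operator norm of $D\mathcal{L}-\mathrm{Id}$ on the convex set $\R\times\overline{B_\mathfrak{r}}$, and so $\mathcal{L}$ is injective there.
\end{oss}
The next fact is contained in \cite{BK}. We recall the short argument.
\begin{lm}
\label{lm:threshold}
If $\kappa$ is admissible and vanishes at infinity, then $\mathcal{E}_p(\Omega_\kappa)=\lambda_p(\omega)$.
\end{lm}
\begin{proof}
The sets $\mathcal{L}((j,j+1)\times\omega)$, $j\in\mathbb{Z}$, are disjoint, with diameters bounded from above and volumes bounded from below. Only finitely many of them can meet a given ball, so $|\mathcal{L}(s,t)|\to\infty$ exactly when $|s|\to\infty$. The inequality $\ge$ then follows from \eqref{slices} and \eqref{Lambda}. For the other one, we use the functions $\zeta((s-j^2)/j)\,\phi(t)$, with $\zeta\in C^\infty_0(\R)\setminus\{0\}$ and $j\to\infty$.
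\end{proof}

\section{Proof of the Main Theorem: binding and repulsion}
\label{sec:3}
We begin with a sufficient condition for binding, which contains part (i) and half of part (iii).
\begin{lm}
\label{lm:bind}
Let $\kappa\not\equiv0$ be admissible. If $\langle\bb,\kappa\rangle\in L^1(\R)$ and $\int_\R\langle\bb,\kappa\rangle\,ds\le0$, then $\Omega_\kappa$ is binding.
\end{lm}
\begin{proof}
Let $w_n(s)=\min\{1,(2-|s|/n)_+\}$. By \eqref{exact} and the upper bounds in \eqref{theta},
\[
\begin{split}
\mathcal{Q}[w_n\,\phi]&=\int_\R w_n^p\,\langle\bb,\kappa\rangle\,ds+\iint\Theta\left(w_n\,|\nabla\phi|,\frac{|w_n'|\,\phi}{f}\right)f\,ds\,dt\\
&=\int_\R w_n^p\,\langle\bb,\kappa\rangle\,ds+O\big(n^{1-\min\{2,p\}}\big).
\end{split}
\]
Thus $\lim_n\mathcal{Q}[w_n\,\phi]\le0$. Now fix $\psi\in C^\infty_0(\R\times\omega)$. For large $n$, the function
\[
\gamma(\tau)=\mathcal{Q}[w_n\,\phi+\tau\,\psi]-\mathcal{Q}[w_n\,\phi]
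\]
does not depend on $n$. It is differentiable and $\gamma(0)=0$. Testing the equation for $\phi$ with $f\,\psi$ on each slice, we find
\[
\gamma'(0)=p\iint|\nabla\phi|^{p-2}\,\langle\nabla\phi,\kappa\rangle\,\psi\,ds\,dt.
\]
If this vanished for every $\psi$, some directional derivative of $\phi$ would vanish identically. This is impossible for a non-trivial element of $W^{1,p}_0(\omega)$. Hence $\gamma(\tau)<0$ for some $\psi$ and $\tau$, and then $\mathcal{Q}[w_n\,\phi+\tau\,\psi]<0$ for large $n$.
\end{proof}
For repulsion, we need to know that the excess controls the variation of the mass.
\begin{lm}
\label{lm:rho}
Let $\kappa$ be admissible with $\mathfrak{r}\,\|\kappa\|_{L^\infty}\le1/2$. There is $C=C(p,\omega)$ such that for every $u\in C^\infty_0(\R\times\omega)$
\begin{equation}
\label{rho}
|\rho'(s)|\le\tau\,\rho(s)+C\,\tau^{1-q}\,\mathsf{e}(s),\qquad\text{for every}\ s\in\R\ \text{and}\ 0<\tau\le1.
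\end{equation}
Consequently, $\Omega_\kappa$ is repulsive as soon as there are a bounded interval $S$ of positive length and a constant $c_0>0$ such that
\begin{equation}
\label{local}
\mathcal{Q}[u]\ge c_0\left(\int_\R\mathsf{e}\,ds+\int_S\rho\,ds\right),\qquad\text{for every}\ u\in C^\infty_0(\R\times\omega).
\end{equation}
\end{lm}
\begin{proof}
We have $1/2\le f\le3/2$ and $\Lambda(\kappa)\le3\,\lambda_p(\omega)$. Set $a=|\nabla_tu|$ and $c=|\partial_su|/f$. The definitions of $\mathsf{e}$ and $\Lambda$ give
\[
\int_\omega\Theta(a,c)\,f\,dt\le\mathsf{e}\qquad\text{and}\qquad\int_\omega a^p\,f\,dt\le\mathsf{e}+C\,\rho.
\]
By Young's inequality and \eqref{theta2}, we obtain
\[
|\rho'|\le\frac\tau2\,\rho+C\,\tau^{1-p}\int_\omega c^p\,f\,dt\le\frac\tau2\,\rho+C\,\tau^{1-p}\,\big(\varsigma^p\,\rho+\varsigma^{p-q}\,\mathsf{e}\big).
\]
Choosing $\varsigma$ to be a small fixed multiple of $\tau$, we get \eqref{rho}.
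\par
With $\tau=1$, Gronwall's Lemma gives $\rho(0)\le e^{|s|}\,(\rho(s)+C\int_\R\mathsf{e})$ for every $s$. We average this over $S$ and use \eqref{local}, to get $\rho(0)\le C'\,\mathcal{Q}[u]$. Next, we integrate by parts and use \eqref{rho} with $\tau=1/(2+2|s|)$:
\[
\begin{split}
(q-1)\int_\R\frac{\rho}{(1+|s|)^q}\,ds&\le2\,\rho(0)+\int_\R\frac{|\rho'|}{(1+|s|)^{q-1}}\,ds\\
&\le2\,\rho(0)+\frac12\int_\R\frac{\rho}{(1+|s|)^q}\,ds+2^{q-1}\,C\int_\R\mathsf{e}\,ds.
\end{split}
\]
Since $q-1\ge1$, inequality \eqref{hardy} follows for smooth $u$, and then for all $u$ by density.
\end{proof}

\begin{proof}[Proof of parts {\rm (i)}, {\rm (ii)} and {\rm (iii)}]
Part (i) is a special case of Lemma \ref{lm:bind}.
\vskip.2cm\noindent
{\it Part} (ii). By \eqref{Lambda}, there is $0<\kappa_*\le1/(2\,\mathfrak{r})$ such that
\[
\Lambda(\xi)-\lambda_p(\omega)\ge\frac12\,\langle\bb,\xi\rangle,\qquad\text{if}\ |\xi|\le\kappa_*\ \text{and}\ \langle\bb,\xi\rangle\ge\delta\,|\bb|\,|\xi|.
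\]
Then \eqref{slices} gives $\mathcal{Q}[u]\ge\int_\R\mathsf{e}\,ds+\frac14\int_\R\langle\bb,\kappa\rangle\,\rho\,ds$. The function $\langle\bb,\kappa\rangle$ is non-negative, and it is bounded away from $0$ on some interval. Thus \eqref{local} holds.
\vskip.2cm\noindent
{\it Part} (iii). In view of Remark \ref{oss:adm} and Lemma \ref{lm:bind}, we may assume that $M:=\int_\R\langle\bb,\kappa\rangle\,ds>0$. Let $S$ be a bounded interval containing the support of $\kappa$. For the tube $\Omega_{\e\kappa}$, formulas \eqref{slices} and \eqref{Lambda} give
\[
\mathcal{Q}[u]\ge\int_\R\mathsf{e}\,ds+\e\int_S\langle\bb,\kappa\rangle\,\rho\,ds-o(\e)\int_S\rho\,ds,
\]
with $o(\e)$ independent of $u$. On $S$, the function $\rho$ differs from its mean by at most $\int_S|\rho'|\,ds$. By \eqref{rho} with $\tau$ small and fixed, we get
\[
\int_S\langle\bb,\kappa\rangle\,\rho\,ds\ge\frac{M}{2\,|S|}\int_S\rho\,ds-C\int_\R\mathsf{e}\,ds,
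\]
with $C$ independent of $\e$ and $u$. Hence \eqref{local} holds for all small $\e$.
\end{proof}

\section{A case study: a thin spiral}
\label{sec:4}
Here we prove part (iv). By \eqref{exact}, it is enough to find a cross-section and a positive affine weight which {\it increases} its first eigenvalue. We first do this in the plane.
\par
Let $I=(-1,1)$, let $\lambda_0=\lambda_p(I)$ and let $\Phi$ be the corresponding ground state. We set
\[
\sigma_0=-\frac{|\Phi'|^{p-2}\,\Phi'}{\Phi^{p-1}},\qquad\mathsf{A}=\int_I|\Phi'|^{p-2}\,\Phi^2\,dz=\int_I|\sigma_0|^{2-p'}\,\Phi^p\,dz\in(0,+\infty],
\]
and
\[
\mathsf{D}=\frac12\int_Iz^2\,\big(|\Phi'|^p-\lambda_0\,\Phi^p\big)\,dz.
\]
The function $\sigma_0$ is continuous on $I$ and vanishes only at the origin. By Lemma \ref{lm:A2}, there is a constant $\mathsf{B}$ such that
\begin{equation}
\label{B}
\nu(m):=\lambda_p(I;e^{mz})=\lambda_0+\mathsf{B}\,m^2+o(m^2),\qquad\text{as}\ m\to0.
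\end{equation}
By the same lemma, $\mathsf{A}$ is finite if and only if $p>3/2$, and in that case
\begin{equation}
\label{key}
\gamma_p:=2\,\mathsf{B}-\frac{\mathsf{A}}{p}=\frac{p-2}{p\,(p-1)}\,\mathsf{A}.
\end{equation}
For small $\e>0$, we define
\[
L=\e^{-\frac1p},\qquad h(\theta)=1+\frac{\e^2\,\cos\theta}{p\,\lambda_0},\qquad\mathcal{D}_\e=\Big\{(\theta,y)\, :\, |\theta|<L,\ |y|<h(\theta)\Big\}.
\]
Identifying $\R^2$ with $\mathbb{C}$, our spiral is
\[
\omega_\e=X(\mathcal{D}_\e),\qquad\text{where}\quad X(\theta,y)=e^{i\theta}\,(J+i\,\e),\qquad J=1+\e\,(\theta+y).
\]
Throughout the section, $o(1)$ stands for a quantity that vanishes as $\e\to0$, uniformly on $\mathcal{D}_\e$. For example, $J=1+o(1)$, because $\e\,L\to0$.
\par
The map $X$ is injective on $\mathcal{D}_\e$. Indeed, $|X|$ determines $J$, and thus $\theta+y$. Then $X$ determines $\theta$ modulo $2\pi$, and $|y|<2$ removes the ambiguity. Moreover,
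\[
\partial_\theta X=i\,J\,e^{i\theta}\qquad\text{and}\qquad\partial_yX=\e\,e^{i\theta},
\]
so $X$ is a diffeomorphism and the coordinates are orthogonal. For $|k|\le1/4$, the weight $1+k\,x_1$ is positive on $\overline{\omega_\e}$, and
\begin{equation}
\label{quot}
\e^p\,\lambda_p(\omega_\e;1+k\,x_1)=\inf_{u\in C^\infty_0(\mathcal{D}_\e)\setminus\{0\}}\frac{\displaystyle\iint\left(u_y^2+\e^2\,\frac{u_\theta^2}{J^2}\right)^\frac p2F\,d\theta\,dy}{\displaystyle\iint|u|^p\,F\,d\theta\,dy},
\end{equation}
where $F=J\,\big(1+k\,(J\cos\theta-\e\sin\theta)\big)$. We write the quantity \eqref{quot} as $\lambda_0+\e^2\,\mathfrak{q}_\e(k)$. Finally, we introduce the periodic functions
\[
f_k=1+k\cos\theta,\qquad\beta_k=\frac{k\cos\theta}{f_k},\qquad P_k=\mathsf{B}\,(1+\beta_k)^2-\mathsf{D}\,(1+\beta_k^2)-\cos\theta.
\]
The last term in $P_k$ is the confining potential produced by $h$. We record that, uniformly in $\theta$,
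\begin{equation}
\label{Pk}
P_k=\mathsf{B}-\mathsf{D}-\cos\theta+2\,\mathsf{B}\,k\cos\theta+O(k^2).
\end{equation}
We start from the penalized problem on a transversal segment.
\begin{lm}
\label{lm:segment}
Let $|k|\le1/4$ and let $U\in C^0(\R^2)$ be $2\pi-$periodic in $\theta$. For $|\theta|<L$, set
\[
\nu_\e(\theta)=\lambda_p\big((-h(\theta),h(\theta));F(\theta,\cdot),\e^2\,U(\theta,\cdot)\big).
\]
Then
\begin{equation}
\label{nueps}
\nu_\e(\theta)=\lambda_0+\e^2\left(P_k(\theta)+\int_IU(\theta,z)\,\Phi(z)^p\,dz+o(1)\right).
\end{equation}
Moreover, there are functions $\sigma_\e(\theta,\cdot)\in C^1((-h(\theta),h(\theta)))$ solving
\begin{equation}
\label{ricc}
\frac{\partial_y(F\,\sigma_\e)}{F}-(p-1)\,|\sigma_\e|^{p'}=\nu_\e(\theta)-\e^2\,U,
\end{equation}
which converge to $\sigma_0$ on compact subsets of $I$, uniformly also in $\theta$.
\end{lm}
\begin{proof}
It suffices to argue along sequences $\e_j\to0$ and $\theta_j$, with $\theta_j$ converging modulo $2\pi$. We rescale by $y=h\,z$. Since $F$ is a product of two affine functions of $y$, we have
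\[
\frac{F(\theta,h\,z)}{F(\theta,0)}=(1+\e\,\alpha\,z)\,(1+\e\,\beta\,z)=\exp\left(\e\,(\alpha+\beta)\,z-\frac{\e^2}{2}\,\big((1+\beta_k^2)\,z^2+o(1)\big)\right),
\]
where $\alpha=1+o(1)$ and $\beta=\beta_k+o(1)$ do not depend on $z$. The rescaled potential is $\e^2\,(U(\theta,z)+o(1))$. We apply Lemma \ref{lm:pert} on $I$, with $\tau_j=\e_j^2$ and $F_j=e^{\e_j(\alpha+\beta)z}$, and then \eqref{B}. This gives
\[
h^p\,\nu_\e=\lambda_0+\e^2\left(\mathsf{B}\,(1+\beta_k)^2-\mathsf{D}\,(1+\beta_k^2)+\int_IU\,\Phi^p\,dz+o(1)\right).
\]
Since $\lambda_0\,h^{-p}=\lambda_0-\e^2\cos\theta+O(\e^4)$, we obtain \eqref{nueps}. The functions $\sigma_\e$ are given by Lemma \ref{lm:A1}, after scaling back.
\end{proof}
We now choose the penalization so that these ground states control the full gradient.
\begin{lm}[Lower bound]
\label{lm:lower}
Let $|k|\le1/4$, let $0<a<\mathsf{A}$ and let $G\in C^1(\R)$ be $2\pi-$periodic. Then
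\[
\liminf_{\e\to0}\mathfrak{q}_\e(k)\ge\mathfrak{m}:=\min_{\theta\in\R}\left[P_k+a\left(\frac{(f_k\,G)'}{f_k}-\frac p2\,G^2\right)\right].
\]
\end{lm}
\begin{proof}
{\it Step 1: the penalization}. We take a continuous function $0\le\vartheta\le1$, compactly supported in $I\setminus\{0\}$, such that $\int_I\vartheta\,|\sigma_0|^{2-p'}\,\Phi^p\,dz=a$. We set
\[
\eta(\theta,y)=\vartheta(y)\,|\sigma_0(y)|^{2-p'}\,G(\theta),\qquad U=\frac{\partial_\theta(f_k\,\eta)}{f_k}-\frac p2\,|\sigma_0|^{p'-2}\,\eta^2,
\]
both extended by zero outside the support of $\vartheta$. Since $\vartheta^2\le\vartheta$, we have $P_k+\int_IU\,\Phi^p\,dz\ge\mathfrak{m}$. Lemma \ref{lm:segment} thus gives
\begin{equation}
\label{nulow}
\nu_\e(\theta)\ge\lambda_0+\e^2\,(\mathfrak{m}-o(1)).
\end{equation}
On the support of $\vartheta$, the functions $\sigma_\e$ converge uniformly to $\sigma_0$, which is bounded away from $0$ there. Therefore, on the whole of $\mathcal{D}_\e$,
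\begin{equation}
\label{taylor}
(p-1)\,\big(\sigma_\e^2+\e^2\,\eta^2\big)^\frac{p'}{2}=(p-1)\,|\sigma_\e|^{p'}+\e^2\left(\frac p2\,|\sigma_0|^{p'-2}\,\eta^2+o(1)\right).
\end{equation}
{\it Step 2: integration on a segment}. Let $u\in C^\infty_0(\mathcal{D}_\e)$ and put $\mathbf{v}=(u_y,\e\,u_\theta/J)$. Young's inequality for the vectors $\mathbf{v}$ and $|u|^{p-2}\,u\,(\sigma_\e,\e\,\eta)$ gives
\[
|\mathbf{v}|^p\ge-\sigma_\e\,\partial_y|u|^p-\e^2\,\frac\eta J\,\partial_\theta|u|^p-(p-1)\,\big(\sigma_\e^2+\e^2\,\eta^2\big)^\frac{p'}{2}\,|u|^p.
\]
For fixed $\theta$, we multiply by $F$ and integrate the first term by parts in $y$. By \eqref{ricc}, \eqref{taylor}, \eqref{nulow} and the definition of $U$, we get
\[
\int|\mathbf{v}|^p\,F\,dy\ge\int\left[\lambda_0+\e^2\left(\mathfrak{m}-\frac{\partial_\theta(f_k\,\eta)}{f_k}-o(1)\right)\right]|u|^p\,F\,dy-\e^2\int\frac{F\,\eta}{J}\,\partial_\theta|u|^p\,dy.
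\]
The term $o(1)$ may be taken to depend on $\e$ only. In particular, $\sigma_\e$ has disappeared, and its regularity in $\theta$ plays no role.
\vskip.2cm\noindent
{\it Step 3: integration along the spiral}. We integrate in $\theta$, and we integrate the last term by parts. Since $F/J=f_k+o(1)$ and $\partial_\theta(F/J)=-k\,J\sin\theta=f_k'+o(1)$, we have
\[
\frac1F\,\partial_\theta\left(\frac{F\,\eta}{J}\right)=\frac{\partial_\theta(f_k\,\eta)}{f_k}+o(1).
\]
The two terms containing $\eta$ cancel up to $o(\e^2)$. The quotient in \eqref{quot} is thus at least $\lambda_0+\e^2\,(\mathfrak{m}-o(1))$.
\end{proof}

\begin{lm}[Upper bound]
\label{lm:upper}
Let $W$ be a smooth positive $2\pi-$periodic function. If $p\le3/2$, assume that $W\equiv1$ and read $\mathsf{A}\,|W'|^2$ as $0$. Then
\[
\limsup_{\e\to0}\mathfrak{q}_\e(0)\le\frac{\displaystyle\int_0^{2\pi}\left(\frac{2\,\mathsf{A}}{p}\,|W'|^2+P_0\,W^2\right)d\theta}{\displaystyle\int_0^{2\pi}W^2\,d\theta}.
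\]
\end{lm}
\begin{proof}
Here $F=J$. Let $\psi_\e$ be a ground state for $\nu(\e)=\lambda_p(I;e^{\e z})$, so that $\psi_\e\to\Phi$ in $C^1(\overline I)$ by Lemma \ref{lm:A1}. We use in \eqref{quot} the function
\[
u(\theta,y)=\chi\left(\frac\theta L\right)w(\theta)\,\psi_\e\left(\frac{y}{h(\theta)}\right),\qquad\text{where}\quad w=W^\frac2p,\quad\chi(\tau)=(1-\tau^2)^2.
\]
It is Lipschitz and vanishes on $\partial\mathcal{D}_\e$, so it is a feasible competitor. Below, $\chi$ is always evaluated at $\theta/L$. The mass of a segment is
\begin{equation}
\label{mass}
\int|u|^p\,J\,dy=\chi^p\,W^2\,(1+o(1)).
\end{equation}
{\it Step 1: transversal energy}. Let $E_\e=|\psi_\e'|^p-\nu(\e)\,\psi_\e^p$, so that $\int_IE_\e\,e^{\e z}\,dz=0$. For $m=\e\pm\e$, the definition of $\nu(m)$ and \eqref{B} give
\[
\pm\,\e\int_Iz\,E_\e\,e^{\e z}\,dz+O(\e^2)=\int_IE_\e\,e^{mz}\,dz\ge\big(\nu(m)-\nu(\e)\big)\int_I\psi_\e^p\,e^{mz}\,dz\ge-C\,\e^2.
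\]
Hence $\int_Iz\,E_\e\,e^{\e z}\,dz=O(\e)$. As before, $J(\theta,h\,z)=J(\theta,0)\,(1+\e\,\alpha\,z)$ with $\alpha=1+o(1)$ independent of $z$, and
\[
1+\e\,\alpha\,z=e^{\e z}\left(1+\e\,(\alpha-1)\,z-\frac{\e^2}{2}\,z^2+o(\e^2)\right).
\]
It follows that $\int_IE_\e\,(1+\e\,\alpha\,z)\,dz=-\e^2\,\mathsf{D}+o(\e^2)$. The Rayleigh quotient of $\psi_\e(y/h)$ on the segment, with weight $J$, is therefore
\[
h^{-p}\,\big(\nu(\e)-\e^2\,\mathsf{D}+o(\e^2)\big)=\lambda_0+\e^2\,(P_0+o(1)).
\]
Together with \eqref{mass}, this yields
\begin{equation}
\label{trans}
\int\big(|u_y|^p-\lambda_0\,|u|^p\big)\,J\,dy=\e^2\,\big(\chi^p\,P_0\,W^2+o(1)\big).
\end{equation}
{\it Step 2: longitudinal energy}. We claim that
\begin{equation}
\label{long}
\int\Theta\left(|u_y|,\frac{\e\,|u_\theta|}{J}\right)J\,dy\le\e^2\left(\frac{2\,\mathsf{A}}{p}\,\chi^p\,|W'|^2+o(1)\right).
\end{equation}
Since $|\chi'|\le4\,\sqrt\chi$ and $h'=O(\e^2)$, with $z=y/h$ we have
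\[
u_y=\frac{\chi\,w}{h}\,\psi_\e'(z),\qquad u_\theta=\sqrt\chi\,\Big(\sqrt\chi\,w'\,\psi_\e(z)+O\big(L^{-1}+\e^2\big)\Big).
\]
We also note that $\frac p2\,w^{p-2}\,|w'|^2=\frac2p\,|W'|^2$. We distinguish three cases, and use the upper bounds in \eqref{theta}.
\begin{itemize}
\item If $p\ge2$, the $C^1$ convergence of $\psi_\e$ gives
\[
\e^{-2}\,\Theta\le\frac p2\,\chi^p\,w^{p-2}\,|w'|^2\,|\Phi'(z)|^{p-2}\,\Phi(z)^2+o(1),
\]
and \eqref{long} follows.
\vskip.2cm
\item If $3/2<p<2$, we have
\[
\e^{-2}\,\Theta\le\frac p2\,\chi^{p-1}\,w^{p-2}\,\big(\chi\,|w'|^2\,\Phi(z)^2+o(1)\big)\,|\psi_\e'(z)|^{p-2}.
\]
We conclude since $|\psi'_\e|^{p-2}\to|\Phi'|^{p-2}$ in $L^1(I)$, by Lemma \ref{lm:A1}.
\vskip.2cm
\item If $p\le3/2$, then $w'=0$ and $\Theta\le C\,\e^p\,(L^{-p}+\e^{2p})=C\,(\e^{p+1}+\e^{3p})=o(\e^2)$.
\end{itemize}
{\it Step 3: conclusion}. For a continuous $2\pi-$periodic function $g$, we have
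\[
\lim_{L\to\infty}\frac1L\int_{-L}^L\chi\left(\frac\theta L\right)^pg(\theta)\,d\theta=\left(\int_{-1}^1\chi^p\,d\tau\right)\frac1{2\pi}\int_0^{2\pi}g\,d\theta.
\]
It only remains to integrate \eqref{mass}, \eqref{trans} and \eqref{long} over $(-L,L)$, and to divide by $L$.
\end{proof}
We can now compare the two bounds.
\begin{prop}
\label{prop:spiral}
For every $p\not=2$ there exists $k$, with $0<|k|\le1/4$, such that
\[
\lambda_p(\omega_\e;1+k\,x_1)>\lambda_p(\omega_\e),\qquad\text{for all sufficiently small}\ \e>0.
\]
\end{prop}
\begin{proof}
We look for $k$ such that $\liminf_{\e\to0}\mathfrak{q}_\e(k)>\limsup_{\e\to0}\mathfrak{q}_\e(0)$.
\vskip.2cm\noindent
{\it Case $p>3/2$}. For $M\in\R$, let $\mu(M)$ be the lowest $2\pi-$periodic eigenvalue of
\[
-\frac{2\,\mathsf{A}}{p}\,W''-M\cos\theta\,W=\mu\,W,
\]
and let $W_M>0$ be an associated eigenfunction. The function $\mu$ is concave, being an infimum of affine functions, and $\mu(0)=0$. Moreover $\mu(1)<0$, because for $M=1$ the constants have zero energy and are not eigenfunctions. Thus
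\begin{equation}
\label{concave}
\mu(1-\tau)\ge\mu(1)+\tau\,|\mu(1)|,\qquad\text{for}\ 0\le\tau\le1.
\end{equation}
Lemma \ref{lm:upper} with $W=W_1$ gives
\begin{equation}
\label{up}
\limsup_{\e\to0}\mathfrak{q}_\e(0)\le\mathsf{B}-\mathsf{D}+\mu(1).
\end{equation}
Since $p\not=2$, the constant $\gamma_p$ in \eqref{key} is not zero. For small $\tau>0$, we choose
\[
k=\frac{\tau}{\gamma_p},\qquad Z=\frac{W_{1-\tau}}{\sqrt{f_k}},\qquad G=-\frac2p\,\frac{Z'}{Z}.
\]
A direct computation gives
\[
\frac{(f_k\,G)'}{f_k}-\frac p2\,G^2=-\frac2p\,\frac{(f_k\,Z')'}{f_k\,Z}=\frac2p\left(-\frac{W_{1-\tau}''}{W_{1-\tau}}+\frac{(\sqrt{f_k})''}{\sqrt{f_k}}\right).
\]
The last quotient equals $-\frac k2\cos\theta+O(k^2)$. By the equation for $W_{1-\tau}$ and \eqref{Pk}, we get
\[
\begin{split}
P_k+\mathsf{A}\left(\frac{(f_k\,G)'}{f_k}-\frac p2\,G^2\right)&=\mathsf{B}-\mathsf{D}+\mu(1-\tau)+(\gamma_p\,k-\tau)\cos\theta+O(k^2)\\
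&=\mathsf{B}-\mathsf{D}+\mu(1-\tau)+O(\tau^2).
\end{split}
\]
We apply Lemma \ref{lm:lower}, let $a\nearrow\mathsf{A}$ and use \eqref{concave}. This yields
\[
\liminf_{\e\to0}\mathfrak{q}_\e(k)\ge\mathsf{B}-\mathsf{D}+\mu(1)+\tau\,|\mu(1)|-C\,\tau^2,
\]
which exceeds the right-hand side of \eqref{up} for small $\tau$.
\vskip.2cm\noindent
{\it Case $1<p\le3/2$}. Lemma \ref{lm:upper} gives $\limsup_{\e\to0}\mathfrak{q}_\e(0)\le\mathsf{B}-\mathsf{D}$. By \eqref{Pk}, we have
\[
\overline P:=\frac1{2\pi}\int_0^{2\pi}P_k\,f_k\,d\theta=\mathsf{B}-\mathsf{D}-\frac k2+O(k^2).
\]
We fix a small $k<0$ such that $\overline P>\mathsf{B}-\mathsf{D}$. The function $f_k\,(\overline P-P_k)$ has zero mean, so it has a periodic primitive $Y$. Since now $\mathsf{A}=+\infty$, we may use Lemma \ref{lm:lower} with any $a>0$ and with $G=Y/(a\,f_k)$. We obtain
\[
\liminf_{\e\to0}\mathfrak{q}_\e(k)\ge\overline P-\frac{p}{2\,a}\,\max_\theta\frac{Y^2}{f_k^2},
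\]
and we conclude by letting $a\to+\infty$.
\end{proof}

\begin{proof}[Proof of part {\rm (iv)}]
We fix $k$ and $\e$ as in Proposition \ref{prop:spiral}, and set $\widetilde\omega=\omega_\e\times(-\ell,\ell)^{N-3}$. For $N=3$, this is just $\omega_\e$. Discarding the derivatives in the extra variables gives
\[
\lambda_p(\widetilde\omega;1+k\,t_1)\ge\lambda_p(\omega_\e;1+k\,x_1).
\]
Product test functions give $\limsup_{\ell\to\infty}\lambda_p(\widetilde\omega)\le\lambda_p(\omega_\e)$. Thus, for large $\ell$, there is $\varphi\in C^\infty_0(\widetilde\omega)$ whose unweighted Rayleigh quotient is smaller than $\lambda_p(\widetilde\omega;1+k\,t_1)$.
\par
The set $\widetilde\omega$ is the image of an open cube under a $C^\infty$ diffeomorphism. We let $\omega$ be the image of a smooth convex open set, compactly contained in the cube, and so large that $\omega$ contains the support of $\varphi$. Then
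\[
\lambda_p(\omega)<\lambda_p(\widetilde\omega;1+k\,t_1)\le\lambda_p(\omega;1+k\,t_1).
\]
By \eqref{exact} with $\xi=-k\,\mathbf{e}_1$, we finally obtain
\[
-k\,\langle\bb_p(\omega),\mathbf{e}_1\rangle=\int_\omega\big(|\nabla\phi|^p-\lambda_p(\omega)\,\phi^p\big)\,(1+k\,t_1)\,dt>0.
\]
In particular, $\bb_p(\omega)\not=0$.
\end{proof}
\begin{oss}
The example is stable: the same argument applies to every cross-section lying between $\omega$ and $\widetilde\omega$. We also note that for $p=2$ one finds $\mathsf{A}=1$, $\mathsf{B}=1/4$ and $\mathsf{D}=1/2$. Then $\gamma_2=0$, in agreement with \eqref{linear}, and $\mathsf{B}-\mathsf{D}=-1/4$ is the familiar coefficient of the squared curvature in a thin strip.
\end{oss}

\appendix

\section{Ground states on an interval}
\label{sec:A}
We keep the notation $I$, $\lambda_0$, $\Phi$, $\sigma_0$, $\mathsf{A}$ and $\nu(m)$ of Section \ref{sec:4}.
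\begin{lm}
\label{lm:A1}
Let $F\in C^1(\overline I)$ be positive, let $U\in C^0(\overline I)$ and let $\psi$ be a ground state for $\lambda_p(I;F,U)$. Then $\psi\in C^1(\overline I)$ and $\psi>0$ in $I$. The function $\sigma=-|\psi'|^{p-2}\,\psi'/\psi^{p-1}$ belongs to $C^1(I)$, tends to $\pm\infty$ at $\pm1$, and solves
\begin{equation}
\label{riccA}
\frac{(F\,\sigma)'}{F}-(p-1)\,|\sigma|^{p'}=\lambda_p(I;F,U)-U.
\end{equation}
If $F_j\to1$ and $U_j\to0$ uniformly, then $\psi_j\to\Phi$ in $C^1(\overline I)$ and $\sigma_j\to\sigma_0$ locally uniformly in $I$. If in addition $3/2<p<2$, then $|\psi_j'|^{p-2}\to|\Phi'|^{p-2}$ in $L^1(I)$.
\end{lm}
\begin{proof}
With $v=F\,|\psi'|^{p-2}\,\psi'$, the Euler-Lagrange equation reads
\[
-v'=\big(\lambda_p(I;F,U)-U\big)\,F\,\psi^{p-1}.
\]
Hence $v$ and $\psi$ belong to $C^1(\overline I)$. The function $y=\psi^p+|v|^{p'}$ satisfies $|y'|\le C\,y$, so it never vanishes. Since $\psi\ge0$, this gives $\psi>0$ in $I$ and $\psi'(-1)>0>\psi'(1)$. Differentiating $F\,\sigma=-v/\psi^{p-1}$, we obtain \eqref{riccA}.
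\par
Along the sequence, we know that $\psi_j\to\Phi$ in $W^{1,p}(I)$, and thus uniformly. By the equation, $v_j'$ converges uniformly. Since $v_j$ converges in $L^{p'}(I)$, we get
\[
v_j\to v_0:=|\Phi'|^{p-2}\,\Phi',\qquad\text{in}\ C^1(\overline I).
\]
This proves the convergence of $\psi_j'$ and of $\sigma_j$. The function $v_0$ vanishes only at the origin, where $v_0'\not=0$. Thus, for large $j$, we have $|v_j(z)|\ge c\,|z-z_j|$ for suitable points $z_j\to0$. For $p<2$, it follows that
\[
|\psi_j'(z)|^{p-2}\le C\,|z-z_j|^\frac{p-2}{p-1}.
\]
If $p>3/2$ the exponent is larger than $-1$, and Vitali's Theorem gives the last claim.
\end{proof}

\begin{lm}
\label{lm:A2}
Let $H(\sigma)=\lambda_0+(p-1)\,|\sigma|^{p'}$. Then \eqref{B} holds, and we have
\[
\mathsf{B}=\frac{\int_\R\sigma^2\,H^{-3}\,d\sigma}{\int_\R H^{-2}\,d\sigma},\qquad\mathsf{A}=\frac{\int_\R|\sigma|^{2-p'}\,H^{-2}\,d\sigma}{\int_\R H^{-2}\,d\sigma}.
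\]
In particular, $\mathsf{A}<+\infty$ if and only if $p>3/2$, and in this case \eqref{key} holds.
\end{lm}
\begin{proof}
For $F=e^{mz}$ and $U=0$, equation \eqref{riccA} becomes
\[
\sigma'=\nu(m)+(p-1)\,|\sigma|^{p'}-m\,\sigma.
\]
Since $\nu(m)\to\lambda_0$ as $m\to0$, the right-hand side is at least $H(\sigma)/2$ for small $|m|$. Thus $\sigma$ increases from $-\infty$ to $+\infty$, and
\[
\mathcal{T}(\nu(m),m)=2,\qquad\text{where}\quad\mathcal{T}(\nu,m)=\int_\R\frac{d\sigma}{\nu+(p-1)\,|\sigma|^{p'}-m\,\sigma}.
\]
As $|\sigma|\le C\,H$ and $1/H\in L^1(\R)$, the function $\mathcal{T}$ is smooth near $(\lambda_0,0)$. It is even in $m$, and at $(\lambda_0,0)$ we have
\[
\partial_\nu\mathcal{T}=-\int_\R H^{-2}\,d\sigma,\qquad\partial_m^2\mathcal{T}=2\int_\R\sigma^2\,H^{-3}\,d\sigma.
\]
The Implicit Function Theorem gives \eqref{B}, with the stated value of $\mathsf{B}$.
\par
For $m=0$, we have
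\[
\sigma_0'=H(\sigma_0)\qquad\text{and}\qquad H'(\sigma_0)=p\,|\sigma_0|^{p'-2}\,\sigma_0=-p\,\frac{\Phi'}{\Phi}.
\]
Hence $\Phi^p\,H(\sigma_0)$ is constant. The change of variable $\sigma=\sigma_0(z)$ therefore turns the probability measure $\Phi^p\,dz$ into a multiple of $H^{-2}\,d\sigma$. This gives the formula for $\mathsf{A}$. Its numerator always converges at infinity, and it converges at the origin exactly when $p'<3$, that is $p>3/2$. In this case, an integration by parts yields
\[
\int_\R\sigma^2\,H^{-3}\,d\sigma=-\frac1{2\,p}\int_\R|\sigma|^{2-p'}\,\sigma\,\big(H^{-2}\big)'\,d\sigma=\frac{3-p'}{2\,p}\int_\R|\sigma|^{2-p'}\,H^{-2}\,d\sigma.
\]
Thus $2\,\mathsf{B}=(3-p')\,\mathsf{A}/p$. Since $2-p'=(p-2)/(p-1)$, this is \eqref{key}.
\end{proof}

\end{document}
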